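\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\card}{card}

\begin{document}
\title[Irregularities of distribution for planar convex sets]
{Irregularities of distribution for planar convex sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L. Brandolini and G. Travaglini proved that the mean square discrepancy of $N$
points, with respect to the translates and dilates of a planar convex body, is
at least $cN^{2/(2\sigma+3)}$, where $\sigma\in[1/2,1]$ comes from a condition
on the chords of the body. This contains the bound $N^{1/2}$ for
$\mathcal{C}^{2}$ boundaries, and the bound $N^{2/5}$ for piecewise
$\mathcal{C}^{2}$ boundaries other than polygons. We give a short
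self-contained proof of their theorem and of its sharpness. The lower bound
follows from integrating a trapezoid against one test function, and from
counting differences of integer points near a parabola. The dilations may be
restricted to any set of positive measure.
\end{abstract}
\maketitle

\section{Introduction}

Since K. Roth's paper \cite{roth}, a central problem in the theory of
\textit{irregularities of distribution} has been to find how well $N$ points
can reproduce the areas of a given family of sets. Let $C$ be a planar convex
body, that is, a compact convex set with interior points, and let
$\mathcal{P}_{N}$ consist of $N\geqslant1$ points $u_{1},\ldots,u_{N}$ of
$\mathbb{T}^{2}=\mathbb{R}^{2}/\mathbb{Z}^{2}$. Put
\[
D(\lambda,t)=\card\left(\mathcal{P}_{N}\cap(\lambda C+t)\right)
-\lambda^{2}N|C|\ ,
\]
where points are counted with multiplicity if they are repeated or if
$\lambda C+t$ overlaps itself on the torus.

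The least possible size of $\int_{0}^{1}\int_{\mathbb{T}^{2}}|D|^{2}\,dt\,d\lambda$
depends on the shape of $C$. It is of order $\log N$ for a polygon
(H. Montgomery \cite[Ch. 6]{montgomery}, M. Drmota \cite{drmota}) and of order
$N^{1/2}$ for a disk (see W. Schmidt \cite{schmidt}, J. Beck \cite{beck} and
\cite{montgomery}). L. Brandolini and G. Travaglini \cite{BT} obtained sharp
lower bounds of every order from $N^{2/5}$ to $N^{1/2}$, under assumptions on
the chords of $C$. Their main result is Theorem \ref{main} below.\medskip

The proof in \cite{BT} has two parts. The first bounds a radial average of
$|\widehat{\chi}_{C}|^{2}$ from below in terms of chords. It uses two-sided
estimates for the second $L^{2}$ modulus of smoothness of a concave function,
and then shows that the low and the high frequencies can be absorbed.
T. Beretti \cite{beretti} builds on this estimate, and Brandolini, Colzani and
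Travaglini \cite{BCT} use finite differences and absorption for smooth bodies
in any dimension. An earlier proof by A. Podkorytov is unpublished (see
\cite{beretti}), and we have not seen it. The second part applies a lemma of
Cassels and Montgomery to each member of a fan of rotated rectangles, and
estimates the overlap of the fan. The same scheme is followed in
\cite{beretti} and in the recent higher dimensional work \cite{BBM}; see also
\cite{BM}.\medskip

We replace both parts. The Fourier estimate is deduced from an inequality
which is \emph{linear} in the chord function. It is then enough to check it on
trapezoids, where it is one integration by parts. No modulus of smoothness,
upper bound for $\widehat{\chi}_{C}$ or splitting of frequencies is involved.
The fan is replaced with a single finite set, the integer points near an arc
of parabola, and the Cassels--Montgomery lemma for convex bodies with the
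expansion of one square.

Several ideas are borrowed. The use of Parseval's identity goes back to
\cite{beck} and \cite{montgomery}. Lemma \ref{diagonal} is the positivity
argument of Cassels \cite{cassels} and Montgomery \cite{montgomery}, written
for an arbitrary finite set. The two scales $X,Y$ and the grids in Section
\ref{proofs} come from \cite{BT}, and our parabola is designed so that its
differences imitate the fan of that paper. Reduction to extremal piecewise
linear functions is classical, as in P\'{o}lya's criterion \cite{polya}. The
small overlap of a thickened curve with its translates is familiar from
Fourier restriction theory (see e.g. \cite{fefferman}).\medskip

The letters $c,c_{1},\ldots$ stand for positive constants whose values can vary
between occurrences. They depend only on $C$, on the set $E$ below and on the
data in the hypotheses.

\section{Main results}

Throughout the paper $E\subset[0,1]$ is a fixed measurable set of positive
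measure. The lower bounds in this section are stated in \cite{BT} for
$E=[0,1]$ or, in the case of Theorem \ref{uniform}, for $E=[1/2,1]$.

\begin{definition}
For $\Theta=(\cos\theta,\sin\theta)$ and $\delta\geqslant0$, let
$|\gamma_{\Theta}(\delta)|$ be the length of the chord
\[
\gamma_{\Theta}(\delta)=\Big\{x\in C:x\cdot\Theta
=\min_{y\in C}y\cdot\Theta+\delta\Big\},
\]
and let $G_{\Theta}(\delta)=|\gamma_{\Theta}(\delta)|+|\gamma_{-\Theta}(\delta)|$.
\end{definition}

\begin{theorem}
\label{main}Let $C$ be a convex body, let $1/2\leqslant\sigma\leqslant1$ and
let $I\subset(-\pi,\pi)$ be an interval of positive length. Suppose that, for
some $\delta_{0},c_{1},c_{2}>0$ and all $0<\delta\leqslant\delta_{0}$,
\begin{equation}
G_{\Theta}(\delta)\geqslant
\begin{cases}
c_{1}\delta^{1/2} & \text{if }\theta\in I,\\
c_{2}\delta^{\sigma} & \text{if }\theta\notin I.
\end{cases}
\label{hyp}
\end{equation}
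Then there is $c>0$ such that, for all $N\geqslant1$ and all $\mathcal{P}_{N}$,
\[
\int_{E}\int_{\mathbb{T}^{2}}|D(\lambda,t)|^{2}\,dt\,d\lambda
\geqslant cN^{2/(2\sigma+3)}.
\]
\end{theorem}

None of these exponents can be increased. This too was shown in \cite{BT}; the
bodies below allow us to treat all values of $\sigma$ together.

\begin{theorem}
\label{sharp}For $1/2\leqslant\sigma\leqslant1$ the convex body
\[
C_{\sigma}=\left\{x\in\mathbb{R}^{2}:|x_{1}|^{1/\sigma}+|x|^{2}
\leqslant1/9\right\}
\]
satisfies (\ref{hyp}), and there are sets $\mathcal{P}_{N}$, with $N$
arbitrarily large, whose discrepancy with respect to $C_{\sigma}$ satisfies
\[
\int_{\mathbb{T}^{2}}|D(\lambda,t)|^{2}\,dt\leqslant cN^{2/(2\sigma+3)}
\qquad\text{for all }0<\lambda\leqslant1.
\]
\end{theorem}

The endpoints $\sigma=1/2$ and $\sigma=1$ of Theorem \ref{main} give the
following bounds.

\begin{corollary}
\label{smooth}The integral $\int_{E}\int_{\mathbb{T}^{2}}|D|^{2}\,dt\,d\lambda$
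is at least $cN^{1/2}$ if $\partial C$ is $\mathcal{C}^{2}$. It is at least
$cN^{2/5}$ if $\partial C$ is piecewise $\mathcal{C}^{2}$ and $C$ is not a polygon.
\end{corollary}

The method also applies when no interval $I$ is available.

\begin{theorem}
\label{uniform}Let $1/2\leqslant\sigma<1$ and suppose that
$G_{\Theta}(\delta)\geqslant c_{1}\delta^{\sigma}$ for all $\Theta$ and all
$0<\delta\leqslant\delta_{0}$. Then
$\int_{E}\int_{\mathbb{T}^{2}}|D|^{2}\,dt\,d\lambda\geqslant cN^{1-\sigma}$
for all $\mathcal{P}_{N}$.
\end{theorem}

\section{Chord estimates for Fourier transforms}

Write $\widehat{\chi}_{C}(\xi)=\int_{C}e^{-2\pi i\xi\cdot x}\,dx$, so that
$\widehat{\chi}_{\lambda C}(\xi)=\lambda^{2}\widehat{\chi}_{C}(\lambda\xi)$.
Let $\ell=\ell(\Theta)$ be the width of $C$ in the direction $\Theta$. Since
$C$ contains a disk, $\ell\geqslant c$. Fubini's theorem and the identity
$|\widehat{\chi}_{C}(-\xi)|=|\widehat{\chi}_{C}(\xi)|$ give, for either sign,
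\begin{equation}
|\widehat{\chi}_{C}(\rho\Theta)|
=\left|\int_{0}^{\ell}|\gamma_{\pm\Theta}(s)|\,e^{-2\pi i\rho s}\,ds\right|.
\label{slice}
\end{equation}
Let $\mathcal{F}_{L}$ be the class of nonnegative concave functions $f$ on
$[0,L]$ such that $f(L-x)=f(x)$. The function $s\mapsto|\gamma_{\Theta}(s)|$
is concave on $[0,\ell]$ and $|\gamma_{-\Theta}(s)|=|\gamma_{\Theta}(\ell-s)|$.
Hence $G_{\Theta}\in\mathcal{F}_{\ell}$.

\subsection{Concave functions and trapezoids}

The simplest members of $\mathcal{F}_{L}$ are the trapezoids
\[
T_{y}(x)=\min\{x,\,y,\,L-x\},\qquad0<y\leqslant L/2.
\]

\begin{lemma}
\label{trapezoids}Every $f\in\mathcal{F}_{L}$ is a bounded pointwise limit, on
$(0,L)$, of linear combinations of trapezoids with nonnegative coefficients.
\end{lemma}

\begin{proof}
Let $y_{j}=jL/(2n)$ and let $f_{n}$ be the polygonal function with nodes
$y_{0},\ldots,y_{2n}$ which vanishes at $0$ and $L$ and agrees with $f$ at the
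other nodes. Then $0\leqslant f_{n}\leqslant f(L/2)$, and $f_{n}\rightarrow f$
on $(0,L)$, where $f$ is continuous. Since $f_{n}\in\mathcal{F}_{L}$, its
successive slopes on $[0,L/2]$ satisfy
$s_{1}\geqslant\cdots\geqslant s_{n}\geqslant0$. With $s_{n+1}=0$ we have
$f_{n}=\sum_{j=1}^{n}(s_{j}-s_{j+1})T_{y_{j}}$.
\end{proof}

\begin{lemma}
\label{test}There are $\kappa,L_{0}>0$, depending only on $E$, such that for
$L\geqslant L_{0}$ and $f\in\mathcal{F}_{L}$,
\[
\int_{E}\lambda^{2}\left|\int_{0}^{L}f(x)e^{-i\lambda x}\,dx\right|d\lambda
\geqslant\kappa f(1).
\]
\end{lemma}

\begin{proof}
Let $k(x)=\int_{E}\cos(\lambda x)\,d\lambda$. Then $k(x)<k(0)$ for $x>0$ and
$k'<0$ on $(0,\pi)$. By the Riemann--Lebesgue lemma, $k$ and $k'$ vanish at
infinity. We can therefore fix a small $\varepsilon\in(0,\pi)$ such that
$k(\varepsilon)>\sup_{x\geqslant\pi}k(x)\geqslant0$. Let
\[
K(x)=k(x+\varepsilon).
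\]
The quotient $(K(0)-K(y))/\min\{1,y\}$ is continuous and positive for $y>0$,
and it has the positive limits $-k'(\varepsilon)$ at $0$ and $k(\varepsilon)$
at infinity. Thus it is bounded below by a constant $2\kappa>0$. Choose
$L_{0}\geqslant2$ so that $|K|,|K'|\leqslant\kappa/2$ on $[L_{0}/2,+\infty)$.
For $L\geqslant L_{0}$ and $0<y\leqslant L/2$, an integration by parts gives
\begin{align*}
\int_{0}^{L}T_{y}(x)K''(x)\,dx
&=\big(K(0)-K(y)\big)+\big(K(L)-K(L-y)\big)\\
&\geqslant2\kappa\min\{1,y\}-\kappa\min\{1,y\}=\kappa T_{y}(1).
\end{align*}
By linearity, Lemma \ref{trapezoids} and dominated convergence, this inequality
holds with $f$ in place of $T_{y}$. Hence
\[
\kappa f(1)\leqslant\int_{0}^{L}f(x)K''(x)\,dx
=-\operatorname{Re}\int_{E}\lambda^{2}e^{-i\lambda\varepsilon}
\int_{0}^{L}f(x)e^{-i\lambda x}\,dx\,d\lambda,
\]
and we take absolute values.
\end{proof}

\subsection{Averages over dilations}

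Define
\[
w(\xi)=\int_{E}|\widehat{\chi}_{\lambda C}(\xi)|^{2}\,d\lambda.
\]

\begin{proposition}
\label{fourier}For every convex body $C$ the function $w$ is everywhere
positive. Moreover, there are $c,\rho_{0}>0$ such that, for all $\Theta$ and all
$\rho\geqslant\rho_{0}$,
\[
w(\rho\Theta)\geqslant c\rho^{-2}\,G_{\Theta}\Big(\frac{1}{2\pi\rho}\Big)^{2}.
\]
\end{proposition}

\begin{proof}
The entire function $\lambda\mapsto\widehat{\chi}_{C}(\lambda\xi)$ equals $|C|$
at the origin. So its zeros are isolated, and $w(\xi)>0$.

Let $\delta=1/(2\pi\rho)$, $L=\ell/\delta$ and $f(x)=G_{\Theta}(\delta x)$.
Then $f\in\mathcal{F}_{L}$, and $L\geqslant L_{0}$ for large $\rho$, uniformly
in $\Theta$. By (\ref{slice}),
\[
\delta\left|\int_{0}^{L}f(x)e^{-i\lambda x}\,dx\right|
=\left|\int_{0}^{\ell}G_{\Theta}(s)e^{-2\pi i\lambda\rho s}\,ds\right|
\leqslant2|\widehat{\chi}_{C}(\lambda\rho\Theta)|.
\]
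The Cauchy--Schwarz inequality and Lemma \ref{test} now give
\[
w(\rho\Theta)^{1/2}
\geqslant\int_{E}\lambda^{2}|\widehat{\chi}_{C}(\lambda\rho\Theta)|\,d\lambda
\geqslant\frac{\kappa}{2}\,\delta\,G_{\Theta}(\delta).\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{proofs}

Let $S(m)=\sum_{j=1}^{N}e^{2\pi im\cdot u_{j}}$. As a function of $t$,
\[
D(\lambda,t)=\sum_{j=1}^{N}\sum_{n\in\mathbb{Z}^{2}}
\chi_{\lambda C}(u_{j}+n-t)-\lambda^{2}N|C|
\]
has mean zero, and its Fourier coefficient at $m\neq0$ is the conjugate of
$S(m)\widehat{\chi}_{\lambda C}(m)$. By Parseval's identity,
\begin{equation}
\int_{\mathbb{T}^{2}}|D(\lambda,t)|^{2}\,dt
=\sum_{m\in\mathbb{Z}^{2}\setminus\{0\}}
|\widehat{\chi}_{\lambda C}(m)|^{2}|S(m)|^{2}.
\label{parseval}
\end{equation}

\begin{lemma}
\label{diagonal}Let $A\subset\mathbb{Z}^{2}$ be a finite set with
$\card A\geqslant2N$, and let $r(m)$ be the number of $z\in A$ such that
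$z+m\in A$. If $r(m)\leqslant Mw(m)$ for all $m\neq0$, then
\[
\int_{E}\int_{\mathbb{T}^{2}}|D(\lambda,t)|^{2}\,dt\,d\lambda
\geqslant\frac{N(\card A)^{2}}{2M}.
\]
\end{lemma}

\begin{proof}
Expanding $|S(m)|^{2}$ and then keeping only the terms with $j=k$, we get
\[
\sum_{m\in\mathbb{Z}^{2}}r(m)|S(m)|^{2}
=\sum_{j,k=1}^{N}\Big|\sum_{z\in A}e^{2\pi iz\cdot(u_{j}-u_{k})}\Big|^{2}
\geqslant N(\card A)^{2}.
\]
The term $m=0$ equals $N^{2}\card A$, which is at most half of the right hand
side. By (\ref{parseval}) the integral in the statement is
$\sum_{m\neq0}w(m)|S(m)|^{2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\delta^{1/2}\geqslant\delta^{\sigma}$ for $\delta\leqslant1$,
Proposition \ref{fourier} and (\ref{hyp}) give, for
$m\in\mathbb{Z}^{2}\setminus\{0\}$,
\begin{align}
w(m)&\geqslant c|m|^{-2-2\sigma}&&\text{in every direction,}\label{all}\\
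w(m)&\geqslant c|m|^{-3}&&\text{if $m$ or $-m$ has argument in $I$.}\label{good}
\end{align}
(The finitely many $m$ of small length are covered by the positivity of $w$.)
Fix linearly independent $p,q\in\mathbb{Z}^{2}$ with arguments in a subinterval
of $I$ shorter than $\pi$. Then (\ref{good}) applies to $m=ap+bq$ whenever the
integers $a,b$ satisfy $ab>0$. Let
\[
X=2\big\lceil N^{\frac{2\sigma+1}{2\sigma+3}}\big\rceil,\qquad
Y=\big\lceil N^{\frac{2}{2\sigma+3}}\big\rceil,
\]
so that $XY\geqslant2N$ and $Y^{1+2\sigma}\leqslant2X^{2}$. We apply Lemma
\ref{diagonal} to
\[
A=\Big\{xp+yq:\ x,y\in\mathbb{Z},\quad X\leqslant x<2X,\quad
0\leqslant y-\frac{x^{2}}{X}<Y\Big\}.
\]
There are $Y$ values of $y$ for each $x$, hence $\card A=XY$. We claim that
\begin{equation}
r(m)\leqslant cX^{3}Y^{2}\,w(m)\qquad\text{for all }m\neq0.\label{claim}
\end{equation}
We may assume $r(m)>0$, so that $m=ap+bq$ with $a,b\in\mathbb{Z}$ and $|a|<X$.
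If both $xp+yq$ and $(x+a)p+(y+b)q$ belong to $A$, then
\begin{equation}
\Big|b-a\,\frac{2x+a}{X}\Big|<Y\qquad\text{and}\qquad
2\leqslant\frac{2x+a}{X}<4.\label{difference}
\end{equation}

Suppose that $|a|<Y$. Then (\ref{difference}) gives $|b|<5Y$, and by (\ref{all})
\[
w(m)\geqslant cY^{-2-2\sigma}\geqslant\frac{c}{X^{2}Y}.
\]
Since $r(m)\leqslant XY$, we obtain (\ref{claim}).

Suppose that $|a|\geqslant Y$. Then (\ref{difference}) gives $1<b/a<5$, and by
(\ref{good})
\[
w(m)\geqslant c|a|^{-3}\geqslant\frac{c}{X^{2}|a|}.
\]
Moreover (\ref{difference}) confines $x$ to an interval of length $XY/|a|>1$,
which contains at most $2XY/|a|$ integers. Hence $r(m)\leqslant2XY^{2}/|a|$,
and (\ref{claim}) holds again.

Lemma \ref{diagonal} now yields
\[
\int_{E}\int_{\mathbb{T}^{2}}|D(\lambda,t)|^{2}\,dt\,d\lambda
\geqslant c\,\frac{N(XY)^{2}}{X^{3}Y^{2}}=c\,\frac{N}{X}
\geqslant cN^{2/(2\sigma+3)}.\qedhere
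\]
\end{proof}

The main theorem is proved. To verify (\ref{hyp}) for specific bodies we use
two elementary facts, versions of which are in \cite{BT}.

\begin{lemma}
\label{chords}Let $C$ be a convex body. The following bounds hold for small
$\delta$, uniformly in the directions concerned.
\begin{enumerate}
\item[a)] $|\gamma_{\Theta}(\delta)|\geqslant c\delta$ for every $\Theta$.

\item[b)] Let $1/2\leqslant\tau<1$. Suppose that, near a compact set
$\Gamma\subset\partial C$, the body is given by $F\leqslant0$, where $\nabla F$
does not vanish and is H\"{o}lder continuous of order $1/\tau-1$. Then
$|\gamma_{\Theta}(\delta)|\geqslant c\delta^{\tau}$ whenever $\Theta$ is the
inward normal at a point of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Fix a disk of radius $R$ in $C$. The chord $\gamma_{\Theta}(d)$ through its
center has length at least $2R$, and
$R\leqslant d\leqslant\operatorname{diam}C$. By concavity,
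$|\gamma_{\Theta}(\delta)|\geqslant2R\delta/\operatorname{diam}C$ for
$\delta\leqslant R$.

b) If $P\in\Gamma$ and $\Theta=-\nabla F(P)/|\nabla F(P)|$, the mean value
theorem gives, for small $\delta$ and $|s|$,
\[
F(P+\delta\Theta+s\Theta^{\perp})
\leqslant-c_{1}\delta+c_{2}\big(\delta^{1/\tau}+|s|^{1/\tau}\big).
\]
This is negative when $|s|\leqslant c\delta^{\tau}$ and $c,\delta$ are small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $F(x)=|x_{1}|^{1/\sigma}+|x|^{2}-1/9$ and $C=C_{\sigma}=\{F\leqslant0\}$.
The second bound in (\ref{hyp}) follows from Lemma \ref{chords}: use a) if
$\sigma=1$, and b) with $\Gamma=\partial C$ and $\tau=\sigma$ otherwise. For
the first bound use b) with $\tau=1/2$, on a compact arc in the half-plane
$x_{1}<0$, where $F$ is smooth. By strict convexity the normals to this arc
fill an interval of positive length.

Next we bound the chords from above. Let $\gamma_{\Theta}(\delta)$ have
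endpoints $P,Q$ and midpoint $Z$. The convexity of $|x_{1}|^{1/\sigma}$ and the
parallelogram law give $F(Z)\leqslant-|P-Q|^{2}/4$. The point $Z-\delta\Theta$
lies on a supporting line, so $F(Z-\delta\Theta)\geqslant0$. As $F$ is
Lipschitz on bounded sets, $|\gamma_{\Theta}(\delta)|\leqslant c\delta^{1/2}$.
If $\Theta=(0,\pm1)$, the points of the chord satisfy
$|x_{1}|^{1/\sigma}\leqslant1/9-(1/3-\delta)^{2}\leqslant\delta$, so that
$|\gamma_{\Theta}(\delta)|\leqslant2\delta^{\sigma}$.

Since $C=-C$, the function $|\gamma_{\Theta}|$ belongs to $\mathcal{F}_{\ell}$.
Let $h=1/(\pi\rho)\leqslant\ell/2$. The trapezoid
$T_{y}=\chi_{[0,y]}\ast\chi_{[0,\ell-y]}$ satisfies
$|\widehat{T}_{y}(\rho)|\leqslant h\min\{y,h\}=hT_{y}(h)$. Then Lemma
\ref{trapezoids} and (\ref{slice}) give
$|\widehat{\chi}_{C}(\rho\Theta)|\leqslant h|\gamma_{\Theta}(h)|$, which is the
symmetric case of an estimate of Podkorytov \cite{podkorytov}. Using
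$|\widehat{\chi}_{C}|\leqslant|C|$ for small $\rho$, we obtain for $\lambda=1$
\begin{equation}
|\widehat{\chi}_{\lambda C}(\xi)|\leqslant c|\xi|^{-3/2},\qquad
|\widehat{\chi}_{\lambda C}(0,\xi_{2})|\leqslant c|\xi_{2}|^{-1-\sigma}.
\label{upper}
\end{equation}
As $3/2$ and $1+\sigma$ do not exceed $2$, scaling extends (\ref{upper}) to
$0<\lambda\leqslant1$ with the same constant.

For a positive integer $Y$ let $X=\lceil Y^{\sigma+1/2}\rceil\geqslant Y$ and
$N=XY$. Let $\mathcal{P}_{N}$ be the grid of points $(j/X,k/Y)$, with
$0\leqslant j<X$ and $0\leqslant k<Y$. Then $S(m)=N$ on
$X\mathbb{Z}\times Y\mathbb{Z}$ and $S(m)=0$ elsewhere. By (\ref{parseval}) and
(\ref{upper}),
\begin{align*}
\int_{\mathbb{T}^{2}}|D(\lambda,t)|^{2}\,dt
&\leqslant cN^{2}\Big(\sum_{b\geqslant1}(Yb)^{-2-2\sigma}
+\sum_{a\geqslant1}\sum_{b\geqslant0}(Xa+Yb)^{-3}\Big)\\
&\leqslant cX^{2}Y^{2}\big(Y^{-2-2\sigma}+X^{-3}+X^{-2}Y^{-1}\big)
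\leqslant cY\leqslant cN^{2/(2\sigma+3)}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
If $\partial C$ is $\mathcal{C}^{2}$, cover it with finitely many compact arcs
near which it is a $\mathcal{C}^{2}$ graph. Lemma \ref{chords} b), with
$\tau=1/2$, gives (\ref{hyp}) with $\sigma=1/2$. If $\partial C$ is piecewise
$\mathcal{C}^{2}$ and $C$ is not a polygon, the curvature is nonzero at an
interior point of one of the pieces. The inward normals to a small arc around
that point fill an interval $I$, and the two parts of Lemma \ref{chords} give
(\ref{hyp}) with $\sigma=1$. In both cases Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Proposition \ref{fourier} still gives (\ref{all}). Let
$X=\lceil\sqrt{2N}\,\rceil$ and $A=\{1,\ldots,X\}^{2}$. Then
$r(m)\leqslant X^{2}$, and $r(m)=0$ for $|m|>2X$. Hence
$r(m)\leqslant cX^{4+2\sigma}w(m)$ for $m\neq0$, and Lemma \ref{diagonal} gives
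the lower bound $cNX^{-2\sigma}\geqslant cN^{1-\sigma}$.
\end{proof}

\end{document}
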